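\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vo}{\mathcal{V}_0}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{Edge Currents for One-Edge Quantum Hall Systems:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An electron confined to a half-plane in a constant magnetic field $B$ carries a current of order $B^{1/2}$ along the edge when its energy lies between two Landau levels. Hislop and Soccorsi proved this with explicit constants, uniformly in the height of the confining barrier and in the presence of weak impurities. We derive their theorem, with better constants, from one inequality that holds for every vector in the domain of the unperturbed Hamiltonian. The inequality follows from an integration by parts, the maximum principle, and the spectral gap of the harmonic oscillator. The proof requires no analysis of dispersion curves and no comparison of spectral projections. It also applies to Dirichlet boundary conditions and to steep monotone potentials.
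\end{abstract}

\section{Introduction and Main Results}

In the one-electron model of the integer quantum Hall effect, transport at energies between the Landau levels takes place along the boundary of the sample \cite{Hal}. The interior of the sample is described by the Landau Hamiltonian
\[
H_L=p_x^2+V_y^2,\qquad V_y=p_y-Bx,\qquad B>0,
\]
on $L^2(\R^2)$, whose spectrum consists of the levels $E_m=(2m+1)B$, $m\ge0$. A straight edge is modeled by $H_0=H_L+V_0(x)$. Impurities are modeled by a bounded real potential $V_1(x,y)$, and we write $H=H_0+V_1$. The {\it edge current} of a state $\psi$ is $\langle\psi,V_y\psi\rangle$. We consider three kinds of edge.
\begin{enumerate}
\item The sharp confining potential $V_0=\Vo\chi_{\{x<0\}}$, with $\Vo$ a positive constant.
\item Dirichlet boundary conditions along $x=0$.
\item Soft confining potentials that are monotone and rise steeply to the left of $x=0$.
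\end{enumerate}

Let $\Delta_n$ be a short closed interval between $E_n$ and $E_{n+1}$, and let $\|V_1\|_\infty/B$ be small. The main theorem of Hislop and Soccorsi \cite{HS1} states that every $\psi$ in the spectral subspace of $H$ for $\Delta_n$ satisfies
\begin{equation}\label{goal}
-\langle\psi,V_y\psi\rangle\ \ge\ C B^{1/2}\|\psi\|^2 .
\end{equation}
For the sharp potential with $\Vo>E_{n+1}$, the constant $C>0$ is explicit and uniform in $\Vo$. The precise statements are Theorems 2.1 and 2.3 of \cite{HS1}, and Theorem 3.1 there for Dirichlet conditions.

We obtain all three from an inequality of the form
\begin{equation}\label{form}
-\langle\psi,V_y\psi\rangle\ \ge\ C(E) B^{1/2}\|\psi\|^2-\frac3B\,\|(H_0-E)\psi\|\,\|H_0^{1/2}\psi\| .
\end{equation}
It holds for {\it every} $\psi\in D(H_0)$, when $E$ lies between two Landau levels and below the barrier. Since no spectral condition is placed on $\psi$, it is enough to prove (\ref{form}) for test functions. The width of $\Delta_n$ and the potential $V_1$ then affect only the last term.

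The idea is as follows. Up to an error controlled by $(H_0-E)\psi$, the current is proportional to the force that $\psi$ exerts on the wall. This force controls the $L^1$-norm in $x$ of $V_0\psi$. If that norm were small, $\psi$ would be an approximate eigenfunction of $H_L$ at an energy in a spectral gap, which is impossible.

\subsection{Related Papers}

The identity between current and force, and the use of the bulk gap to show that the force is positive, go back to Macris, Martin, and Pul\'e \cite{MMP} and to Fr\"ohlich, Graf, and Walcher \cite{FGW}. The first paper treats eigenstates for a smooth wall by Brownian motion estimates. The second proves Mourre estimates for smooth walls, with constants that deteriorate as the wall steepens, and treats Dirichlet conditions separately. The equation $\psi=(E-H_L)^{-1}V_0\psi$ for an eigenstate, of which we use an inhomogeneous version, appears in \cite{FGW}.

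De Bi\`evre and Pul\'e \cite{DBP} proved (\ref{goal}) for Dirichlet conditions. They establish the strict monotonicity, limits, and separation of the dispersion curves, take an infimum of slopes as the constant, and include $V_1$ by comparing spectral projections. The elementary bound (\ref{quasi}) below is the starting point of their comparison.

The closest work is \cite{HS1}, which follows the same plan and makes the slopes explicit for the sharp potential. It then reaches Dirichlet conditions through the convergence of eigenvalues and eigenprojections as $\Vo\to\infty$. Related arguments were later used for strips \cite{HS2} and magnetic steps \cite{HS3}. From \cite{HS1} we take the idea of pairing exponential decay inside the wall with supremum bounds on Hermite functions. There it is applied to exact eigenfunctions and the first $n+1$ Hermite functions. We apply it to arbitrary test functions and the full oscillator resolvent. This change makes the separation of the curves, the comparison of projections, and the limit $\Vo\to\infty$ unnecessary for (\ref{goal}).

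\subsection{Contents}

Section 2 contains the complete proof of the main theorem for the sharp potential, with and without $V_1$. Section 3 gives the two changes needed for Dirichlet conditions, and section 4 treats soft potentials. We do not discuss the results of \cite{HS1} on localization, curved boundaries, or spectral type. Statements in \cite{HS1} are cited by their numbers in the arXiv version.

\section{The Sharp Confining Potential}

In this section $V_0=\Vo\chi_{\{x<0\}}$. The partial Fourier transform $\psi\mapsto\hat\psi(x,k)$ in $y$ turns $V_y$ into multiplication by $k-Bx$. It turns $H_0$ into the direct integral of the operators
\[
h_0(k)=p_x^2+(k-Bx)^2+V_0(x)\quad\mbox{on }L^2(\R).
\]

\subsection{The Main Results}

For $E_n<E<E_{n+1}$ and $\Vo>E$, we set
\begin{equation}\label{dtheta}
d=\frac{(E-E_n)(E_{n+1}-E)}{2B^2}\in\big(0,\tfrac12\big],\qquad \theta=1-\frac{E}{\Vo}\in(0,1).
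\end{equation}

\begin{theorem}\label{main}
For every $\psi\in D(H_0)$,
\begin{equation}\label{ineq}
-\langle\psi,V_y\psi\rangle\ \ge\ \frac{\sqrt\pi}{2}\,\theta d^2B^{1/2}\|\psi\|^2-\frac3B\,\|(H_0-E)\psi\|\,\|H_0^{1/2}\psi\| .
\end{equation}
For each $k\in\R$, the same inequality holds with $H_0$, $V_y$, $\psi$ replaced by $h_0(k)$, $k-Bx$, and $u\in D(h_0(k))$.
\end{theorem}

The edge current estimates are two corollaries. In both of them,
\[
\Delta_n=[(2n+a)B,(2n+c)B],\qquad 1<a<c<3,\qquad \Vo>(2n+c)B,
\]
and $d,\theta$ are evaluated at the midpoint $E$ of $\Delta_n$. We write $P_0(\cdot)$ and $P(\cdot)$ for the spectral projections of $H_0$ and $H$. Let $\omega_0(k)\le\omega_1(k)\le\cdots$ be the eigenvalues of $h_0(k)$, with real orthonormal eigenfunctions $\varphi_j(\cdot;k)$. Put $\beta_j(k)=\langle\varphi_j(\cdot;k),\hat\psi(\cdot,k)\rangle$.

\begin{corollary}\label{unpert}
Suppose that the sets $\omega_j^{-1}(\Delta_n)$, $0\le j\le n$, are pairwise disjoint. This is so if $n=0$ or if $c-a<\theta d$. Then every $\psi=P_0(\Delta_n)\psi$ satisfies
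\[
-\langle\psi,V_y\psi\rangle\ge\frac{\sqrt\pi}{8B^{7/2}}\sum_{j=0}^n\int_{\omega_j^{-1}(\Delta_n)}|\beta_j|^2\Big(1-\frac{\omega_j}{\Vo}\Big)(\omega_j-E_n)^2(E_{n+1}-\omega_j)^2\,dk .
\]
\end{corollary}

This is \cite[Theorem 2.1]{HS1} with a constant larger by a factor of at least $2(n+1)^2$. The smallness condition on $c-a$ in that theorem is imposed to make the same sets disjoint. The next result needs no disjointness.

\begin{corollary}\label{pert}
Let $\epsilon=(c-a)/2+\|V_1\|_\infty/B$ and $\Lambda=E/B+\epsilon$. Every normalized $\psi=P(\Delta_n)\psi$ satisfies
\begin{equation}\label{pertbound}
\Big(\frac{\sqrt\pi}{2}\,\theta d^2-3\epsilon\Lambda^{1/2}\Big)B^{1/2}\ \le\ -\langle\psi,V_y\psi\rangle\ \le\ \Lambda^{1/2}B^{1/2}.
\end{equation}
In particular, if $\epsilon\le\theta d^2/(7\sqrt{2n+4})$, then (\ref{goal}) holds with $C=\frac{\sqrt\pi}{4}\theta d^2$.
\end{corollary}

For $\Vo>E_{n+1}$ we have $\theta>1-E/E_{n+1}$, so the lower bound and the allowed size of $\epsilon$ are uniform in $\Vo$. The bounds hold for all times, since the evolution preserves the range of $P(\Delta_n)$.

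\subsection{Proof of Theorem \ref{main}}

By scaling, we take $B=1$. It suffices to prove the inequality for $h=h_0(k)$, and then to integrate in $k$ using the Cauchy--Schwarz inequality. In the same way, we may treat the real and imaginary parts of $u$ separately. Both sides are continuous in the graph norm of $h$, and $C_0^\infty(\R)$ is a core. So let $u\in C_0^\infty(\R)$ be real, and put
\[
r=(h-E)u=-u''+\big((x-k)^2+V_0-E\big)u,\qquad J=\Vo\,u(0)^2 .
\]
The number $J$ is the force on the wall. Unmarked norms are $L^2$-norms.

\step{STEP 1: Current and Force}

Multiply $r$ by $2u'$ and integrate by parts. Since $\int u''u'=0$ and $\int V_0\,(u^2)'=J$, we get
\begin{equation}\label{virial}
\int(x-k)u^2\,dx=\tfrac12J-\langle u',r\rangle .
\end{equation}

\step{STEP 2: Estimate Inside the Wall}

Let $\kappa=(\Vo-E)^{1/2}=(\theta\Vo)^{1/2}$, and let
\[
z=(p_x^2+\kappa^2)^{-1}|r|=\frac1{2\kappa}\,e^{-\kappa|\cdot|}*|r| .
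\]
Then $z\ge0$ and $\|z\|\le\kappa^{-2}\|r\|$. We claim that
\[
|u(x)|\le\phi(x)\equiv|u(0)|e^{\kappa x}+z(x),\qquad x\le0 .
\]
Indeed, for $x<0$ we have $\phi''=\kappa^2\phi-|r|$ and $u''=((x-k)^2+\kappa^2)u-r$. At a point where $w=\pm u-\phi$ is positive, so is $\pm u$, and therefore $w''\ge\kappa^2w>0$. Thus $w$ has no positive maximum in $x<0$. Since $w\le0$ at the origin and to the left of the support of $u$, the claim follows.

Multiplying by $\Vo$, we obtain
\begin{equation}\label{wall}
V_0|u|\le f_1+f_2,\qquad\|f_1\|_{L^1}=\frac{\Vo|u(0)|}{\kappa}=\Big(\frac J\theta\Big)^{1/2},\qquad\|f_2\|\le\frac{\|r\|}{\theta},
\end{equation}
where $f_1=V_0|u(0)|e^{\kappa x}$ and $f_2=V_0z$.

\step{STEP 3: The Bulk Gap}

The oscillator $T=p_x^2+(x-k)^2$ has the eigenvalues $E_m$. Its normalized eigenfunctions $e_m$ are translated Hermite functions, and they obey the classical Cram\'er--Indritz bound $\|e_m\|_\infty\le\pi^{-1/4}$ for all $m\ge0$ \cite{Ind}.

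The reciprocals of the distances from $E$ to $E_n$ and $E_{n+1}$ have sum and product both equal to $1/d$ and $1/(2d)$, respectively. Hence their squares add up to $d^{-2}-d^{-1}$. As $d^{-1}\ge2$,
\[
\sum_{m\ge0}\frac1{(E_m-E)^2}\le\frac1{d^2}-\frac1d+2\sum_{m\ge1}\frac1{(2m)^2}\le\frac1{d^2}.
\]
By the Cauchy--Schwarz inequality, the function
\[
g=(T-E)^{-1}u=\sum_{m\ge0}\frac{\langle e_m,u\rangle}{E_m-E}\,e_m
\]
therefore satisfies
\begin{equation}\label{gbound}
\|g\|\le\frac{\|u\|}{d},\qquad\|g\|_\infty\le\pi^{-1/4}\frac{\|u\|}{d}.
\end{equation}
We now write
\begin{equation}\label{dual}
\|u\|^2=\langle g,(T-E)u\rangle=\langle g,r\rangle-\langle g,V_0u\rangle .
\end{equation}
Inserting (\ref{wall}) and (\ref{gbound}), and using $\theta\le1$, we find
\begin{equation}\label{key}
d\,\|u\|\ \le\ \pi^{-1/4}\Big(\frac J\theta\Big)^{1/2}+\frac2\theta\,\|r\| .
\end{equation}

It remains to combine (\ref{virial}) and (\ref{key}). For nonnegative numbers, $X\le Y+Z$ implies $Y^2\ge X^2-2XZ$. Since $d\le1/2$, (\ref{key}) gives
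\[
\tfrac12J\ge\frac{\sqrt\pi}{2}\,\theta d^2\|u\|^2-\sqrt\pi\,\|u\|\,\|r\| .
\]
Substitute this in (\ref{virial}). Both $\|u\|$ and $\|u'\|$ are at most $\|h^{1/2}u\|$, and $1+\sqrt\pi<3$. This proves the theorem. $\Box$

\medskip
The bound of \cite{Ind} serves only to give good constants. The elementary estimate $\|e_m\|_\infty^2\le\|e_m\|\,\|e_m'\|\le E_m^{1/2}$ is enough for (\ref{form}), because $\sum_mE_m^{1/2}(E_m-E)^{-2}$ converges.

\subsection{Spectral Subspaces and Perturbations}

\noindent{\bf Proof of Corollary \ref{unpert}.}
By the min-max principle, $\omega_j\ge E_j$, so only the indices $j\le n$ occur. By disjointness, $\hat\psi(\cdot,k)=\beta_j(k)\varphi_j(\cdot;k)$ for almost every $k\in\omega_j^{-1}(\Delta_n)$, and $\hat\psi(\cdot,k)=0$ outside these sets. Apply Theorem \ref{main} on the fiber $k$ at the energy $\omega_j(k)$. The error term vanishes, and integration in $k$ gives the bound.

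To check the criterion for disjointness, take $B=1$ and suppose that $h_0(k)$ has two eigenvalues in $\Delta_n$. Some real combination $u\ne0$ of their eigenfunctions has $J=0$, and $\|r\|\le\frac12(c-a)\|u\|$. Inequality (\ref{key}), which extends to $u$ by density, then gives $\theta d\le c-a$. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{pert}.}
We have
\begin{equation}\label{quasi}
\|(H_0-E)\psi\|\le\|(H-E)\psi\|+\|V_1\|_\infty\le\epsilon B .
\end{equation}
Hence $\|V_y\psi\|^2\le\|H_0^{1/2}\psi\|^2\le E+\epsilon B=\Lambda B$. This gives the upper bound, and (\ref{ineq}) gives the lower bound. For the last assertion, note that $\Lambda\le2n+4$ and $3/7<\sqrt\pi/4$. $\Box$

\medskip
Corollary \ref{pert} also recovers the explicit form of \cite[Theorem 2.3]{HS1}. That theorem involves auxiliary numbers $1<\tilde a<a<c<\tilde c<3$ for which $t=2\epsilon/(\tilde c-\tilde a)<1$. Its proof assumes $\theta>1/2$, through Corollary 2.1 of that paper. For normalized $\psi$, its lower bound is
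\[
(1-t^2)\big(C_n(\tilde a-1)^2(3-\tilde c)^2-F\big)B^{1/2},
\]
where $C_n\le\sqrt\pi/32$ and $F\ge t^{1/2}(2+t)\Lambda^{1/2}$. Now $2d\ge(\tilde a-1)(3-\tilde c)$ and $t^{1/2}(2+t)\ge3t\ge3\epsilon$. So the main term in (\ref{pertbound}) exceeds $C_n(\tilde a-1)^2(3-\tilde c)^2$, and the error term is at most $F$. Whenever the bound of \cite{HS1} is positive, (\ref{pertbound}) is therefore stronger.

\section{Dirichlet Boundary Conditions}

Let $H_0$ now be the Landau Hamiltonian on $L^2((0,\infty)\times\R)$ with Dirichlet conditions along $x=0$.

\begin{theorem}
Theorem \ref{main} and Corollaries \ref{unpert} and \ref{pert} hold for this operator with $\Vo=\infty$, that is, with $\theta=1$.
\end{theorem}

\noindent{\bf Proof.}
Take $B=1$. The fiber $h$ is unitarily equivalent to the restriction of $p_x^2+(|x|-k)^2$ to odd functions. We may therefore take a real $u\in C_0^\infty([0,\infty))$ with $u(0)=0$. Put $r=(h-E)u$ and $J=u'(0)^2$, and extend $u$ and $r$ by zero.

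Since $-2\int_0^\infty u''u'=J$, identity (\ref{virial}) holds. Step 2 is not needed, because $(T-E)u=r-u'(0)\delta_0$ and (\ref{dual}) becomes
\[
\|u\|^2=\langle g,r\rangle-u'(0)g(0).
\]
With (\ref{gbound}), this gives (\ref{key}) for $\theta=1$. The rest of section 2 is unchanged. $\Box$

\section{Soft Confining Potentials}

Only Step 2 depends on the shape of the wall. Let $E_n<E<E_{n+1}$, and let $d$ be as in (\ref{dtheta}).

\begin{theorem}\label{soft}
Let $V_0:\R\to[0,\infty)$ be nonincreasing and vanish for $x>0$. Suppose that
\[
V_0(x)\ge E+B\quad\mbox{for }x<-\ell,\qquad\mbox{where}\quad\ell=\Big(\frac\pi B\Big)^{1/2}\Big(\frac{dB}{2E}\Big)^2 .
\]
Then Theorem \ref{main} and Corollary \ref{pert} hold with $\theta=\frac14(1+E/B)^{-2}$.
\end{theorem}

The theorem covers, for example, $\Vo|x|^p\chi_{\{x<0\}}$ for any $p>0$ and $\Vo\ge(E+B)\ell^{-p}$. Section 6 of \cite{HS1} likewise requires the wall to rise within a layer of width $\mathcal O(B^{-1/2})$. We need neither the bounds on $V_0'$ assumed there nor the additional condition on $\psi$ in \cite[Theorem 6.2]{HS1}. The constants in that section, including the width of the layer, have a different form, and we do not claim to reproduce them.

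\medskip
\noindent{\bf Proof.}
Take $B=1$, so that $\ell<1$, and let $N=E+1$. The potential is nonnegative and locally bounded, so $C_0^\infty(\R)$ is still a core for $h$ \cite[Theorem X.28]{RS}. Let $u$, $r$, and $g$ be as in section 2.2. The distribution $\mu=-V_0'$ is a positive measure, and (\ref{virial}) holds with $J=\int u^2\,d\mu$. It remains to prove (\ref{key}).

\smallskip\noindent
1. Let $W=(V_0-E)_+$ and $U=W+\chi_{\{x>0\}}$. Then
\begin{equation}\label{split}
V_0\le NW+E\chi_{[-\ell,0]},\qquad U\ge1-\chi_{[-\ell,0]},\qquad0\le-W'\le\mu .
\end{equation}
Since $\int_{-\ell}^0|v|^2\le\|v\|_\infty^2\le\frac12(\|v\|^2+\|v'\|^2)$ for $v\in H^1(\R)$, we have $p_x^2+U\ge\frac12(p_x^2+1)$. Define $z=(p_x^2+U)^{-1}|r|$. This resolvent preserves positivity, so $z\ge0$. From $\frac12(\|z'\|^2+\|z\|^2)\le\|r\|\,\|z\|$ we get $\|z'\|\le\|r\|$. Also, by (\ref{gbound}),
\[
\|g'\|^2\le\langle g,Tg\rangle=E\|g\|^2+\langle g,u\rangle\le N\|u\|^2/d^2 .
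\]
Test the equation $Uz=|r|+z''$ against cutoffs of $|g|$, and remove the cutoff by Fatou's lemma. The result is
\begin{equation}\label{zpart}
\int|g|\,Wz\,dx\le(\|g\|+\|g'\|)\,\|r\|\le(1+N^{1/2})\,\frac{\|u\|}{d}\,\|r\| .
\end{equation}

\noindent
2. Let $\sigma=(|u|-z)_+$ and $s=\sup\{x:W(x)>0\}$. On the open set where $x<s$ and $\sigma>0$, we have $|u|''\ge W|u|-|r|$ and $z''=Wz-|r|$. Hence $\sigma''\ge W\sigma\ge0$ there. A positive convex function cannot vanish at both ends of an interval, and $\sigma$ has compact support. So this set is either empty or an interval $(x_0,s)$, with $\sigma(x_0)=0$ and $\sigma'(x_0+)\ge0$. It follows that $I(x)\equiv\int_{-\infty}^xW\sigma\le\sigma'(x)$ for almost every $x<s$, and
\begin{equation}\label{sigmapart}
\|W\sigma\|_{L^1}^2=2\int W\sigma I\,dx\le\int W\,(\sigma^2)'\,dx\le\int\sigma^2\,d\mu\le J .
\end{equation}

\noindent
3. By (\ref{split}), $V_0|u|\le NW\sigma+NWz+E\chi_{[-\ell,0]}|u|$. Insert this in (\ref{dual}), and use (\ref{gbound}), (\ref{zpart}), and (\ref{sigmapart}):
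\[
d\,\|u\|\le\pi^{-1/4}\big(NJ^{1/2}+E\ell^{1/2}\|u\|\big)+(1+N+N^{3/2})\,\|r\| .
\]
By the choice of $\ell$, we have $\pi^{-1/4}E\ell^{1/2}=d/2$, so this term can be moved to the left. As $1+N+N^{3/2}\le4N^2$, we obtain (\ref{key}) with $\theta=1/(4N^2)$. The proofs of Theorem \ref{main} and Corollary \ref{pert} now conclude as before. $\Box$

\end{document}
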